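\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}\newcommand{\M}{\mathbb M}\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}\newcommand{\cY}{\mathcal Y}\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}\newcommand{\one}{\mathbf 1}\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\gr}{gr}

\title{Minimax rates for varifold estimation in low codimension}
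\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varifold, geometric inference, minimax rate, tomography.}

\begin{document}

\begin{abstract}
We observe $N$ i.i.d. points on a piecewise $C^{1,a}$ set of dimension $d$ in $\R^n$, $n\ge3$, and we estimate its varifold in the bounded Lipschitz distance. In the range $a(n-d)<1$, and under a mild H\"older condition on the sampling density, we determine the minimax rate up to a logarithmic factor for hypersurfaces and for sets of codimension at least $d$, hence for all curves and surfaces. For a surface in $\R^3$ the rate is $N^{-\gamma}$ with $\gamma=\frac{a(4+a)}{2(2+5a-2a^2)}$. For hypersurfaces, the estimator recovers the distribution of the tangent planes by tomography from pairs of unusually close points. The lower bound holds in every dimension and codimension, already for the uniform law on closed manifolds.
\end{abstract}

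\maketitle

\section{Introduction}

Geometric inference seeks to describe an unknown $d$--dimensional set $S\subset\R^n$ from a point cloud $X_1,\dots,X_N$ drawn independently from a probability measure $\mu=\theta\cH^d_{|S}$. When $S$ is a manifold of class at least $C^2$ with a bound on its reach, optimal rates are known for $S$, its tangent spaces and its curvature \cite{AL}, and for $\mu$ and the volume measure \cite{Div}. Shapes with edges, crossings or rough tangent planes fall outside this theory. A natural target for them is the varifold $V_S=\cH^d_{|S}\otimes\delta_{T_xS}$, which records position and tangent plane jointly; see \cite{Tin} for immersed manifolds and \cite{EI} for an application to perimeter estimation.

Boricaud and Buet \cite{BB} introduced a class $\cP$ of measures for which $S$ is $C^{1,a}$ and $\theta$ is $C^{0,b}$ away from a singular set. For the bounded Lipschitz distance $\beta$ they proved that
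\[
\cR_N(\cP):=\inf_{\widehat V}\sup_{\mu\in\cP}\E\big[\beta(\widehat V,V_S)\big]\lesssim N^{-\frac{\min(a,b)}{d+2\min(a,b)}}.
\]
They left open the questions of lower bounds and of the optimal rate, and pointed to $N^{-a/d}$, the formal extrapolation of the tangent space rate of \cite{AL}, as a benchmark. We study these questions when $a(n-d)<1$, a range that contains every hypersurface with $a<1$.

\subsection{Reconstruction of the varifold structure at the optimal rate}

\subsubsection*{Main result.}
Let $m=n-d$ and $k=\min(d,m)$, assume $am<1$, and set
\begin{equation}\label{eqGamma}
d_*=d+dm(1-a),\qquad \kappa=dk+am(d-k),\qquad \gamma=\frac ad\cdot\frac{\kappa+d}{\kappa+ad_*}.
\end{equation}
Our main result, Theorem~\ref{thmMain}, states that if $n\ge3$, if $m=1$ or $m\ge d$, and if $b\ge d\gamma-a$, then
\[
N^{-\gamma}\ \lesssim\ \cR_N(\cP)\ \lesssim\ N^{-\gamma}(\ln N)^{1+\gamma}.
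\]
The condition on $b$ holds as soon as $b\ge\min(a,\frac1{10})$. For surfaces and for curves in $\R^3$, the exponent is respectively
\[
\gamma=\frac{a(4+a)}{2(2+5a-2a^2)}\quad(a<1)\qquad\text{and}\qquad\gamma=\frac{2a}{1+3a-2a^2}\quad(a<\tfrac12).
\]
For a surface in $\R^3$ with $a=b=\frac12$ we get $\gamma=\frac9{32}$, while \cite{BB} gives $\frac16$ and $a/d=\frac14$. The exponent depends on the ambient dimension, and it is affected neither by $b$ nor by the singular set.

\subsubsection*{Origin of the exponent.}
The following count is only a guide to the proofs. It takes about $\eps^{-d_*}$ balls of radius $\eps$ to cover the support of $V_S$. The typical distance between sample points is $\ell=N^{-1/d}$, but about $N\rho^{dk}$ clusters of $k+1$ points have diameter $\rho\ell\ll\ell$. Such a cluster measures $k$ tangent directions with accuracy $\eps=(\rho\ell)^a$. When $k<d$ it misses the other directions, and it turns out to be worth a fraction $\rho^{am(d-k)}$ of an observed tangent plane. Asking for one observation per ball gives $N\rho^\kappa=\eps^{-d_*}$, that is $\eps=N^{-\gamma}$.

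\subsubsection*{Upper and lower bounds.}
On a hypersurface, a close pair gives a single directional derivative, so the law of the gradient is seen through its Radon transform. Inverting this transform amplifies errors. We choose the inversion formula so that its mean is a superposition of Fourier multipliers acting on the waves $e^{i\lambda g}$, where $g$ is the local graph function. Plancherel's theorem then controls the bias in every dimension. For the lower bound, we build perturbations that change the law of the gradient but cannot be seen from $k$ points. We place them on a random surface whose own roughness hides the $d-k$ directions that a cluster does not span.

\subsection{Comments and perspectives}

\subsubsection*{Earlier ideas.}
Close pairs of design points, and lower bounds by local moment matching, are known tools for variance estimation in regression with random design \cite{RLTV,SGWH,ArL}. The combination of a local fit with a close pair appears in \cite{ArL,DMRW}. The target in these works is a scalar, and they involve no inverse problem. Radon inversion for random slopes goes back to \cite{BFH}. That the power spectrum of $e^{i\lambda g}$ approaches the law of $\nabla g$ for smooth $g$ is a classical semiclassical fact, used for density estimation in \cite{GRC}. Our lower bound also borrows Assouad's scheme \cite{Tsy}, catalecticant determinants \cite{IK}, and the second moment method for occupation densities \cite{GH}.

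\subsubsection*{Unknown parameters and cases left open.}
The estimator does not use $b$, and the knowledge of $a$ can be removed at a logarithmic cost (Corollary~\ref{corAdapt}). Some condition on $b$ is necessary (Proposition~\ref{propRough}), but we do not determine the rate for $b<d\gamma-a$. For plane curves and for $2\le m<d$ we prove the lower bound only, and we do not claim that it is sharp there. We do not address computational cost.

\subsection{Organisation of the paper}
Section~\ref{secFrame} fixes the model. Section~\ref{secLocal} studies a single cluster, and Section~\ref{secUpper} builds the varifold estimator from it. Section~\ref{secLower}, which is independent of these two sections, proves the lower bound. Section~\ref{secMain} draws the conclusions.

\section*{Notations}
\begin{itemize}
\item $1\le d<n$, $I=[0,1]^d$, and $E^r$ is the open $r$--neighbourhood of a set $E$. A dyadic number is a power of $2$.
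\item $\M=\R^{m\times d}$ carries the Euclidean product $A:A'$. For $A\in\M$, $\gr A$ is the graph of $A$ and $J(A)=\det({\rm Id}+A^TA)^{1/2}$.
\item $[u]_a$ is the $a$--H\"older seminorm, and $\widehat\phi(\xi)=\int\phi(A)e^{-i\xi\cdot A}dA$.
\item ${\rm G}_{d,n}$ is the Grassmannian, with the distance between orthogonal projectors. For finite measures on $\R^n\times{\rm G}_{d,n}$, $\beta(V,V')=\sup\{|V(F)-V'(F)|:\|F\|_\infty\le1,\ \Lip F\le1\}$.
\item $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ is the squared Hellinger distance.
\end{itemize}

\section{Inference framework}\label{secFrame}

\begin{definition}[Piecewise H\"older regularity class]
Let $a,b\in(0,1]$, $C\ge1$ and $0<R\le\frac12$. The class $\cP=\cP(a,b,C,R)$ consists of the probability measures $\mu=\theta\cH^d_{|S}$, with $S$ compact and $d$--rectifiable, for which there is a closed set $\fS\subset S$ such that, for all $0<r\le R$:
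\begin{itemize}
\item[$(H_1)$] $C^{-1}\le\theta\le C$, and $C^{-1}r^d\le\cH^d(S\cap B(x,r))\le Cr^d$ for all $x\in S$;
\item[$(H_2)$] $\cH^d(S\cap\fS^r)\le Cr$;
\item[$(H_3)$] for $x\in S\setminus\fS^{Cr}$, the set $S\cap B(x,r)$ is the graph, over an open subset of $x+T_xS$, of a $C^1$ map $u$ with $[Du]_a\le C$, and $[\theta]_b\le C$ on this set.
\end{itemize}
\end{definition}

In \cite{BB} the set $\fS$ is a union of Ahlfors regular sets of dimension at most $d-1$, which implies $(H_2)$ by \cite[Lemma 6.7]{BB}. After a change of constants, their class is thus contained in ours. Our lower bounds have $\fS=\emptyset$, so all our results hold for both classes.

We assume $am<1$ throughout. With the notation \eqref{eqGamma}, let
\[
s=\frac{d-ad_*}{\kappa+ad_*}=\frac{d(1-a)(1-am)}{\kappa+ad_*}>0,\qquad\text{so that}\quad d\gamma=a(1+s).
\]
Since $\kappa\ge d$ and $d_*\ge d(2-a)$, we have $s\le(1-a)^2/(1+2a-a^2)$. It follows that
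\begin{equation}\label{eqS}
2as\le1-a,\qquad d\gamma<1,\qquad d\gamma-a=as<\min(a,\tfrac1{10}).
\end{equation}
For the last bound, note that $10a^3-19a^2+8a-1$ is negative at $a=\frac4{15}$, where it attains its maximum on $[0,1]$.

\begin{remark}[Constant $M$]
The generic constant $M$, and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $n,a,C,R$ unless otherwise stated. They are uniform for $a$ in a compact subset of $(0,1/m)$. The size $N$ is always large enough.
\end{remark}

\section{Estimation of the gradient distribution from one cluster}\label{secLocal}

We first work on the unit cube. We construct a nearly unbiased estimator of the law of the gradient of a function from $k+1$ of its values. Let $\mathcal F$ be the space of Lipschitz functions $\phi:\M\to\R$ that vanish outside $B(0,2)$.

\begin{proposition}\label{propLocal}
Assume that $n\ge3$, and that $m=1$ or $m\ge d$. Let $1/\rho\ge2$ be an integer and $t=\rho^a$. There are linear forms $T=T[U,Z]$ on $\mathcal F$, indexed by $U\in\R^{d\times k}$ and $Z\in\R^{m\times k}$ and continuous for the norm $\|\nabla\phi\|_2$, with the following property. Let $g:I\to\R^m$ satisfy $[Dg]_a\le1$, and let $Y_0,\dots,Y_k$ be i.i.d. with a density $p$ on $I$ such that $|p-1|\le\delta\le1$. If $U$ and $Z$ have columns $Y_j-Y_0$ and $g(Y_j)-g(Y_0)$, then
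\begin{align}
\Big|\E[T\phi]-\int_I\phi(Dg)\Big|&\lesssim(\delta+t|\ln\rho|)\Lip\phi\qquad\text{for all }\phi\in\mathcal F,\label{eqBias}\\
\E\Big[\sup_{\|\nabla\phi\|_2\le1}|T\phi|^2\Big]&\lesssim|\ln\rho|^2\,\rho^{-\kappa}\,t^{2-dm}.\label{eqVar}
\end{align}
\end{proposition}

\begin{proof}
When proving \eqref{eqBias} we assume $\Lip\phi\le1$, so that $\|\phi\|_\infty\le2$.

\smallskip\noindent{\bf Step 1: the case $m\ge d$.} Here $k=d$ and $\kappa=d^2$. Let $\Psi$ be a bounded probability density on $\R^{d\times d}$ supported in $\{|U-{\rm Id}|\le\frac12\}$. Let $\phi^r(A)$ be the mean of $\phi$ on $B(A,r)$, and set
\[
T\phi=\rho^{-d^2}\Psi(U/\rho)\,\phi^t(ZU^{-1}).
\]
When the weight $\rho^{-d^2}\Psi(U/\rho)$ is nonzero, $|Z-Dg(Y_0)U|\lesssim\rho^{1+a}$ and $|U^{-1}|\lesssim1/\rho$. Hence $\phi^t(ZU^{-1})=\phi(Dg(Y_0))+O(t)$. The conditional mean of the weight given $Y_0$ is bounded, and it equals $1+O(\delta)$ when $Y_0$ is at distance at least $M\rho$ from $\partial I$. This proves \eqref{eqBias}.

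Poincar\'e's inequality gives $|\phi^r-\phi^{2r}|\lesssim r^{1-dm/2}\|\nabla\phi\|_2$, and $|\phi^r|\lesssim\|\nabla\phi\|_2$ for $r\ge1$. As $dm\ge2$, summing over $r=t,2t,\dots$ gives $|\phi^t|\lesssim|\ln\rho|\,t^{1-dm/2}\|\nabla\phi\|_2$. The weight has second moment $O(\rho^{-d^2})$, and \eqref{eqVar} follows.

\smallskip\noindent{\bf Step 2: definition and variance for $m=1$, $d\ge2$.} Now $k=1$, $U\in\R^d$, $Z\in\R$ and $\rho^\kappa=\rho^dt^{d-1}$. Fix a smooth radial function $\Psi$ supported in $\{\frac12<|u|<1\}$ such that $\int_0^\infty\Psi(ru)\frac{dr}r=1$ for $u\ne0$. Set
\[
T\phi=(2\pi)^{-d}\,\Psi(U/\rho)\ {\rm Re}\int_0^{\rho^{-1-a}}\widehat\phi(\lambda U)\,e^{i\lambda Z}\lambda^{d-1}\,d\lambda .
\]
Let $e=U/|U|$. The function $\tau\mapsto i\tau\widehat\phi(\tau e)$ is the Fourier transform of $v\mapsto\int_{\{A\cdot e=v\}}\partial_e\phi$. Its $L^2(\R)$ norm is therefore $O(\|\nabla\phi\|_2)$, because $\phi$ is supported in a fixed ball. By the Cauchy--Schwarz inequality,
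\[
|T\phi|\lesssim\one_{\{|U|<\rho\}}\,\rho^{-d}\int_0^{1/t}|\widehat\phi(\tau e)|\tau^{d-1}d\tau\lesssim\one_{\{|U|<\rho\}}\,\rho^{-d}\,t^{3/2-d}\|\nabla\phi\|_2 .
\]
The event $\{|U|<\rho\}$ has probability $O(\rho^d)$, and $\rho^{-d}t^{3-2d}=\rho^{-\kappa}t^{2-d}$. This proves \eqref{eqVar}.

\smallskip\noindent{\bf Step 3: bias for $m=1$, $d\ge2$.} Define $\phi_r$ by $\widehat{\phi_r}(\xi)=\Psi(r\xi)\widehat\phi(\xi)$. The inverse Fourier transform of $\Psi$ is a Schwartz function with zero integral, so
\begin{equation}\label{eqLP}
\|\phi_r\|_\infty\lesssim\min(r,r^{-d})\qquad\text{and}\qquad\int_t^\infty\phi_r\,\frac{dr}r=\phi-\int_0^t\phi_r\,\frac{dr}r=\phi+O(t).
\end{equation}
For $r>t$ put $\lambda=1/(r\rho)$, so that $\Psi(u/\rho)\widehat\phi(\lambda u)=\widehat{\phi_r}(\lambda u)$. Consider
\[
K_rF(y)=\Big(\frac\lambda{2\pi}\Big)^d\int\widehat{\phi_r}(\lambda u)F(y+u)\,du,\qquad F_r=p\,e^{i\lambda g}\,\one_I .
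\]
By Fubini's theorem,
\begin{equation}\label{eqMean}
\E[T\phi]={\rm Re}\int_t^\infty\Big(\int K_rF_r\;\overline{F_r}\Big)\frac{dr}r .
\end{equation}
The kernel of $K_r$ is supported in $B(0,\rho)$, and $K_r$ multiplies the plane wave $e^{i\lambda A\cdot y}$ by $\phi_r(A)$. It is thus a Fourier multiplier of norm $\|\phi_r\|_\infty$ on $L^2$.

Cut $I$ into cubes $q$ of side $\rho$ and centre $y_q$, and let $3q$ be the concentric cube of side $3\rho$. Let $E_q=e^{i\lambda g_q}$, where $g_q$ is the affine Taylor approximation of $g$ at $y_q$. On $q$, the function $K_rF$ depends only on the restriction of $F$ to $3q$. Therefore
\[
\Big|\int_qK_rF_r\,\overline{F_r}-\rho^d\phi_r(Dg(y_q))\Big|=\Big|\int_qK_rF_r\,\overline{F_r}-\int_qK_rE_q\,\overline{E_q}\Big|\lesssim\|\phi_r\|_\infty\,\rho^d\,\sup_{3q}|F_r-E_q| .
\]
If $3q\subset I$, the supremum is $O(\delta+\lambda\rho^{1+a})=O(\delta+t/r)$. The other cubes have total volume $O(\rho)$, and for them the supremum is at most $3$. We sum over $q$ and use \eqref{eqLP} and \eqref{eqMean}:
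\[
\Big|\E[T\phi]-\sum_q\rho^d\phi(Dg(y_q))\Big|\lesssim t+\int_t^\infty\min(r,r^{-d})\Big(\delta+\rho+\frac tr\Big)\frac{dr}r\lesssim\delta+t|\ln\rho| .
\]
The Riemann sum differs from $\int_I\phi(Dg)$ by $O(t)$, which proves \eqref{eqBias}.
\end{proof}

\section{A varifold estimator and its convergence rate}\label{secUpper}

In this section $n\ge3$, $m=1$ or $m\ge d$, and $b\ge as$. We fit $S$ by affine pieces at the sampling scale $\ell$, and correct each piece by means of Proposition~\ref{propLocal}. We then average the corrections over patches whose size is the target accuracy $\eps$.

\subsection{Construction of the estimator}
Let $M_0,M_1$ be large constants, fixed below. Set
\[
\ell=(M_0\ln N/N)^{1/d},\qquad\rho=1/\lceil\ell^{-s}\rceil,\qquad t=\rho^a,\qquad\omega=M_1\ell^a .
\]
Let $\eps$ be the least integer multiple of $\ell$ above $(\ell\rho)^a$, and let $L=n\eps$. By \eqref{eqS} and the definition of $s$, we have $\ell=o(\eps)$ and
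\begin{equation}\label{eqScales}
\eps\asymp\omega t\asymp\ell^{d\gamma},\qquad\ell^{1+a}\lesssim\eps^2,\qquad\ell^{a+\min(a,b)}\lesssim\eps,\qquad\eps^{d_*}\rho^\kappa\asymp\ell^d .
\end{equation}

Split the sample into two halves, and call the points of the first half \emph{pilot points}. The functions $\chi_z(x)=\prod_i(1-|x_i-z_i|/\eps)_+$, $z\in\eps\Z^n$, form a partition of unity. We \emph{keep} the node $z$ if $B(z,2L)$ contains a pilot point $o$. For each kept node we proceed as follows, making all choices measurably.
\begin{enumerate}
\item Choose a $d$--plane through $o$ that minimises the largest distance to the pilot points in $B(o,L)$. Take orthonormal coordinates $(y,w)\in\R^d\times\R^m$ centred at $o$ in which this plane is $\{w=0\}$, and let $\gr_zA$ be the graph of $A\in\M$ in these coordinates. The box $[-3L,3L]^n$ contains the support of $\chi_z$.
\item Cut $[-3L,3L]^d$ into cubes $Q=y_Q+\ell I$, and call $Q\times[-3L,3L]^m$ a \emph{cell}. Let $f_Q$ be an affine map minimising $\max|w-f_Q(y)|$ over the pilot points of the cell. Set $A_Q=Df_Q$ and $\mathsf m_Q=\int_Q\chi_z(y,f_Q(y))\,dy$.
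\item Let $(y_j,w_j)_{0\le j\le k}$ be the first $k+1$ points of the second half that fall in the cell. Let $T_Q=T[U,Z]$, where $U$ and $Z$ have columns $(y_j-y_0)/\ell$ and $(w_j-w_0-A_Q(y_j-y_0))/(\ell\omega)$. Fix a cutoff $\eta\in\mathcal F$ equal to $1$ on $B(0,1)$. For a Lipschitz function $\phi$ on $\M$, let $\bar\phi_Q$ be its mean on $B(A_Q,2\omega)$, and set
\[
\phi_Q(A)=\eta(A)\,\frac{\phi(A_Q+\omega A)-\bar\phi_Q}\omega,\qquad\cL_z\phi=\sum_Q\mathsf m_Q\big(\bar\phi_Q+\omega\,T_Q\phi_Q\big).
\]
\item Write $\|\cL\|_*=\sup\{|\cL\phi|:\|\phi\|_\infty\le1,\ \Lip\phi\le1\}$. The positive measures of mass at most $(6L)^d$ on the closed unit ball of $\M$ admit a finite $\eps^{d+1}$--net for this norm, made of finitely supported measures. Let $\widehat\pi_z$ be an element of the net closest to $\cL_z$. If some cell contains no pilot point or fewer than $k+1$ points of the second half, set $\widehat\pi_z=0$ instead.
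\end{enumerate}
The estimator is the point cloud varifold
\[
\widehat V_N=\sum_{z\text{ kept}}\int J(A)\,\delta_{(z,\gr_zA)}\,d\widehat\pi_z(A).
\]

\subsection{Convergence rate in the piecewise H\"older regularity class}
Let $\Omega$ be the event that every ball $B(x,\ell/8)$, $x\in S$, contains a pilot point. By $(H_1)$, $S$ is covered by $O(\ell^{-d})$ balls of radius $\ell/16$ centred on $S$, each of $\mu$--measure $\gtrsim\ell^d$. So $\mathbb P(\Omega^c)\le1/N$ if $M_0$ is large, and the same holds for the second half. Call a kept node \emph{regular} if its distance to $\fS$ is at least $(10nC+2)L$.

\begin{lemma}\label{lemPilot}
On $\Omega$, let $z$ be a regular node. In its box, $S$ is the graph of a map $f:[-3L,3L]^d\to\R^m$ with $|Df|\lesssim\eps^a$ and $[Df]_a\lesssim1$. On each cube $Q$ we have $|f-f_Q|\lesssim\ell^{1+a}$ and $|Df-A_Q|\lesssim\ell^a$.
\end{lemma}

\begin{proof}
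Apply $(H_3)$ at $o$ with $r=10nL$. The graph has slope $O(\eps^a)$ and $S$ is closed, so its domain contains the ball of radius $r/2$. The points of $S\cap B(o,L)$ are within $O(\eps^{1+a})$ of $o+T_oS$. By minimality, the pilot points of this ball are also within $O(\eps^{1+a})$ of the fitted plane. Among them are points within $o(\eps)$ of $o+\frac L2e_i$, where $(e_i)$ is an orthonormal basis of $T_oS$. Hence the angle between the two planes is $O(\eps^a)$, and the first assertion follows from the inverse function theorem.

The affine Taylor approximation of $f$ on $Q$ has error $O(\ell^{1+a})$. By minimality, it differs from $f_Q$ by $O(\ell^{1+a})$ at the pilot abscissae. On $\Omega$ these abscissae meet each of the $4^d$ subcubes of $Q$ of side $\ell/4$. Comparing opposite corner subcubes, we see that this affine difference has slope $O(\ell^a)$, and the second assertion follows.
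\end{proof}

We fix $M_1$ so that the maps $g_Q(x)=(f-f_Q)(y_Q+\ell x)/(\ell\omega)$ satisfy $|Dg_Q|\le1$ and $[Dg_Q]_a\le1$ on $I$.

\begin{theorem}\label{thmUpper}
We have $\ \sup_{\mu\in\cP}\E[\beta(\widehat V_N,V_S)]\lesssim\ln N\,(\ln N/N)^\gamma$.
\end{theorem}

\begin{proof}
{\bf Step 1: reduction to one node.} For a kept node, $S\cap B(o,\eps)$ has measure $\gtrsim\eps^d$, and these sets have bounded overlap. By $(H_1)$ and $(H_2)$, there are $O(\eps^{-d})$ kept nodes, of which $O(\eps^{1-d})$ are not regular. In particular $\widehat V_N$ always has bounded mass, and $\Omega^c$ contributes $O(1/N)$ to the risk.

We condition on the pilot points and assume that $\Omega$ holds. Every $z$ such that $\chi_z\not\equiv0$ on $S$ is then kept. For a test function $F$ of $\beta$,
\[
V_S(F)=\sum_{z\text{ kept}}\int_S\chi_z(x)F(z,T_xS)\,d\cH^d(x)+O(\eps).
\]
The nodes that are not regular contribute $O(\eps)$ to this sum and to $\widehat V_N(F)$. For a regular node, define the measure $\pi_z$ by $\pi_z\phi=\int\chi_z(y,f(y))\phi(Df(y))\,dy$. Its term in the sum is $\pi_z\phi$ with $\phi(A)=J(A)F(z,\gr_zA)$, and this function has bounded Lipschitz norm on the unit ball. It therefore suffices to prove that $\E\|\widehat\pi_z-\pi_z\|_*\lesssim\eps^{d+1}\ln N$ for each regular $z$.

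With probability at least $1-1/N$, each cell of $z$ receives at least $4^d\ge k+1$ points of the second half. The contrary event contributes $O(\eps^d/N)$. We condition further on the cell, if any, in which each of these points falls, and assume that every cell receives enough points. By construction,
\[
\|\widehat\pi_z-\pi_z\|_*\le2\|\cL_z-\pi_z\|_*+\eps^{d+1}.
\]
The $T_Q$ are now independent. In a cell, the abscissae are i.i.d. with density proportional to $\theta(y,f(y))J(Df(y))$. So Proposition~\ref{propLocal} applies to $T_Q$ with $g=g_Q$ and $\delta\lesssim\ell^{\min(a,b)}$.

\smallskip\noindent{\bf Step 2: bias.} Let $\|\phi\|_\infty\le1$ and $\Lip\phi\le1$. Then $\Lip\phi_Q\lesssim1$, and $\bar\phi_Q+\omega\phi_Q(Dg_Q(x))=\phi(Df(y_Q+\ell x))$ for $x\in I$. By \eqref{eqBias} and \eqref{eqScales},
\[
\E[\cL_z\phi]=\sum_Q\mathsf m_Q\Big(\ell^{-d}\int_Q\phi(Df)+O(\eps\ln N)\Big).
\]
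Replacing $f_Q$ by $f$ in $\mathsf m_Q$ costs $O(\ell^{d}\ell^{1+a}/\eps)$. On $Q$, the functions $\chi_z(y,f(y))$ and $\phi(Df(y))$ have oscillations $O(\ell/\eps)$ and $O(\ell^a)$. So the product of their means differs from the mean of their product by $O(\ell^{1+a}/\eps)$. Since $\ell^{1+a}/\eps\lesssim\eps$, summing over $Q$ gives $\|\E\cL_z-\pi_z\|_*\lesssim\eps^{d+1}\ln N$.

\smallskip\noindent{\bf Step 3: variance.} All the balls $B(A_Q,2\omega)$ lie in $B_\eps=B(0,M\eps^a)$. By Poincar\'e's inequality, $\|\nabla\phi_Q\|_2\lesssim\omega^{-dm/2}\|\nabla\phi\|_{L^2(B_\eps)}$. The forms $\phi\mapsto(T_Q-\E T_Q)\phi_Q$ are thus independent centred elements of the Hilbert space dual to the seminorm $\|\nabla\phi\|_{L^2(B_\eps)}$, and their variances add up. Moreover $\|\nabla\phi\|^2_{L^2(B_\eps)}\lesssim\eps^{adm}$ when $\Lip\phi\le1$, and $\sum_Q\mathsf m_Q^2\lesssim\eps^d\ell^d$. By \eqref{eqVar} and \eqref{eqScales},
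\[
\E\|\cL_z-\E\cL_z\|_*^2\lesssim\eps^{adm}\,\eps^d\ell^d\,(\omega t)^{2-dm}\rho^{-\kappa}(\ln N)^2\asymp\eps^{2d+2}\,\frac{\ell^d}{\eps^{d_*}\rho^\kappa}\,(\ln N)^2\asymp(\eps^{d+1}\ln N)^2 .
\]
The risk is therefore $O(\eps\ln N)$, with $\eps\asymp(\ln N/N)^\gamma$.
\end{proof}

\section{Minimax lower bound}\label{secLower}

In this section $d,m\ge1$ are arbitrary, subject to $am<1$, and the constants depend only on $n$ and $a$.

\subsection{A perturbation that $k$ points cannot see}
Fix $\chi\in C_c^\infty((0,1)^d)$ equal to $1$ near the centre $y_*$ of $I$. Let $\mathcal E$ be the space of maps $\chi P$, where $P:\R^d\to\R^m$ is a polynomial of degree at most $2$. Choose a Euclidean norm on $\mathcal E$, let $\B$ be its open unit ball, and normalise the Lebesgue measure $d\zeta$ so that $\B$ has mass $1$. Let $\xi_0\in\M$ have entries $1$ at the positions $(i,i)$, $i\le k$, and $0$ elsewhere. Set $K=\lceil(d+\kappa)/a\rceil$.

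\begin{lemma}\label{lemInvisible}
There is an even function $\nu\in C_c^\infty(\B)$ with $|\nu|\le\frac12$ such that:
\begin{itemize}
\item[(i)] for $0\le j\le k$, points $y_1,\dots,y_j\in I$, any polynomial $\Pi$ on $\mathcal E$ of degree less than $K$, and any bounded Borel function $F$, we have $\int\nu(\zeta)\Pi(\zeta)F(\zeta(y_1),\dots,\zeta(y_j))\,d\zeta=0$;
\item[(ii)] $\int\nu(\zeta)\cos(\xi:D\zeta(y))\,d\zeta\ge0$ for all $\xi\in\M$ and $y\in I$, with strict inequality when $y=y_*$ and $\xi=\tau\xi_0$ with $\tau>0$ small.
\end{itemize}
\end{lemma}

\begin{proof}
Use coordinates $y^1,\dots,y^d$ centred at $y_*$. Set $p_0=1$ and $q_0=y^1e_1$, and for $1\le i\le k$ set $p_i=y^i$ and $q_i=e_i$, where $(e_i)$ is the canonical basis of $\R^m$. For a linear form $\Lambda$ on $\mathcal E$, let
\[
\Delta(\Lambda)=\det\big(\Lambda(\chi\,p_i\,q_{i'})\big)_{0\le i,i'\le k}.
\]
This is a homogeneous polynomial in $\Lambda$. If $\Lambda(\zeta)=\sum_{l\le j}\lambda_l\cdot\zeta(y_l)$ with $j\le k$, the matrix is a sum of $j$ matrices of rank at most one, so $\Delta(\Lambda)=0$. If $\Lambda(\zeta)=\xi_0:D\zeta(y_*)$, the matrix is the identity.

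Take an even, nonnegative, nonzero $\psi\in C_c^\infty(\frac12\B)$. Define $\nu$ by letting $\widehat\nu$ be a small positive multiple of $\Delta^{2K}\widehat\psi^{\,2}$. Then $\nu$ is obtained from $\psi*\psi$ by applying a real differential operator of even order, so it is real, even and supported in $\B$. Since $\widehat\nu\ge0$ and $\widehat\psi(0)>0$, we get (ii). The Fourier transform of $\Pi\nu$ is a combination of derivatives of $\widehat\nu$ of order less than $K$, so it vanishes wherever $\Delta$ does. The image of $\Pi\nu\,d\zeta$ under $\zeta\mapsto(\zeta(y_l))_{l\le j}$ therefore has zero Fourier transform, which is (i).
\end{proof}

\subsection{A family of random manifolds}
Let $\vartheta\in(0,1)$ be a small number, fixed at the very end; the constants do not depend on it. Let $\ell$ and $\rho$ be the largest dyadic numbers such that $\ell\le N^{-1/d}$ and $\rho\le\vartheta\ell^s$. Set $h=\rho\ell$ and $\eps=h^a$. For large $N$ we have $4h\le\ell\le\eps$, and
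\begin{equation}\label{eqBalance}
\eps^{d_*}\ell^{-d}\rho^\kappa\le\vartheta^{\kappa+ad_*}\le\vartheta .
\end{equation}

Fix $\chi_0\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. For dyadic $r\in[h,\eps]$ and $z\in r\Z^d\cap[-1,2]^d$, let $\alpha_{r,z}$ be independent and uniform in the unit ball of the space of affine maps $\R^d\to\R^m$. Set
\[
f_0(x)=\sum_{r,z}r^{1+a}(\chi_0\alpha_{r,z})\Big(\frac{x-z}r\Big).
\]
Then $|Df_0|\lesssim\eps^a$, and $|Df_0(x)-Df_0(x')|\lesssim\sum_rr^a\min(1,|x-x'|/r)\lesssim|x-x'|^a$ because $0<a<1$.

Cut $I$ into \emph{blocks} $G$ of side $\ell$, and these into cubes $Q=x_Q+hI$. A cube is \emph{active} if it lies in the cube of side $\ell/2$ concentric with its block. The \emph{label} $c(Q)\in\eps\Z^d\times\eps\Z^{m\times d}$ is obtained by rounding down the coordinates of $(x_Q,Df_0(x_Q))$. All labels belong to a deterministic set $\mathcal C$ of lattice points of $I\times B(0,M\eps^a)$, with $\#\mathcal C\lesssim\eps^{-d_*}$.

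Let $\sigma=(\sigma_c)_{c\in\mathcal C}$ be independent uniform signs, independent of $\alpha$. Put $\sigma_Q=\sigma_{c(Q)}$ if $Q$ is active and $\sigma_Q=0$ otherwise. Given $\alpha$ and $\sigma$, draw independent $\zeta_Q\in\B$ with densities $1+\sigma_Q\nu$. These are probability densities by Lemma~\ref{lemInvisible}(i) with $j=0$. Finally set
\[
f(x)=f_0(x)+h^{1+a}\sum_Q\zeta_Q\Big(\frac{x-x_Q}h\Big).
\]

Fix a smooth closed $d$--submanifold $S_0\subset\R^n$ that meets $[-2,3]^d\times[-1,1]^m$ exactly in $[-2,3]^d\times\{0\}$. Let $S_f$ be obtained by replacing this flat piece by the graph of $f$. It is the image of $S_0$ by a diffeomorphism that is $C^1$--close to the identity and has bounded $C^{1,a}$ norm. Hence there are $C_*,R_*$ such that the uniform law on $S_f$ belongs to $\cP(a,b,C,R)$, with $\fS=\emptyset$, for all $b$, all $C\ge C_*$ and all $R\le R_*$.

For $x\in Q$ and $c(Q)=(x_c,A_c)$, write $Df_0(x)=A_c+\eps e(x)$. Then $|x-x_c|\lesssim\eps$ and $|e(x)|\lesssim1$. Fix $\xi=\tau\xi_0$, with a constant $\tau>0$ so small that $|\xi:e(x)|\le1$ and that Lemma~\ref{lemInvisible}(ii) is strict at $y_*$. Fix a smooth compactly supported $\Phi$ on $\R^d\times\M$, equal to $\cos(\xi:A)$ on a large ball, and set
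\[
\phi_c(x,A)=\eps\,\Phi\Big(\frac{(x,A)-c}\eps\Big),\qquad v_c=\int_{\R^d}\phi_c(x,Df(x))\,dx\qquad(c\in\mathcal C).
\]
Let $F_c((x,w),\gr A)=\phi_c(x,A)/J(A)$, multiplied by a fixed cutoff in $w$ that equals $1$ near $0$ and is supported in $B(0,1)$. Let $F_c=0$ on planes that are not graphs. Then $v_c=V_{S_f}(F_c)$. The supports of the $F_c$ have bounded overlap, so every sum $\sum\pm F_c$ has bounded Lipschitz norm. Thus, for every finite measure $V$,
\begin{equation}\label{eqTest}
\sum_c|v_c-V(F_c)|\lesssim\beta(V,V_{S_f}).
\end{equation}

\begin{lemma}\label{lemSignal}
We have $\E\sum_c\sigma_cv_c\gtrsim\eps$ and $\E\sum_cv_c^2\lesssim\eps^{2+d_*}$.
\end{lemma}

\begin{proof}
Up to a term that does not depend on $\sigma$, the conditional mean of $v_c$ given $\alpha,\sigma$ is
\[
\sum_{Q\text{ active}}\sigma_{c(Q)}\,h^d\int_I\int\phi_c\big(x,Df_0(x)+\eps D\zeta(y)\big)\nu(\zeta)\,d\zeta\,dy,\qquad x=x_Q+hy .
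\]
When we multiply by $\sigma_c$ and average over $\sigma$, only the terms with $c(Q)=c$ remain. In these terms $\phi_c=\eps\cos(\xi:e(x)+\xi:D\zeta(y))$. As $\nu$ is even, the double integral equals
\[
\eps\int_I\cos(\xi:e(x))\int\nu(\zeta)\cos(\xi:D\zeta(y))\,d\zeta\,dy\gtrsim\eps
\]
by Lemma~\ref{lemInvisible}(ii). The active cubes have total volume $2^{-d}$, which gives the first bound.

Next, since $|Df-Df_0|\lesssim\eps$,
\[
\sum_cv_c^2\lesssim\eps^2\iint_{[-1,2]^d\times[-1,2]^d}\one\{|x-x'|\le M\eps,\ |Df_0(x)-Df_0(x')|\le M\eps\}\,dx\,dx'.
\]
For $|x-x'|\le M\eps$, we claim that the event has probability $O((\eps/|x-x'|^a)^{dm})$. This is trivial if $|x-x'|_\infty<3h$. Otherwise let $r$ be the largest dyadic number not exceeding $\min(\eps,|x-x'|_\infty/3)$, and choose $z$ with $|x-z|_\infty\le r$. The coefficient $\alpha_{r,z}$ contributes $r^aD\alpha_{r,z}$ to $Df_0(x)$ and nothing to $Df_0(x')$. As $D\alpha_{r,z}$ has a bounded density and $r\asymp|x-x'|$, the claim follows. Because $adm<d$, the double integral has mean $O(\eps^{dm}\eps^{d-adm})=O(\eps^{d_*})$.
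\end{proof}

\subsection{Information carried by the sample}
Suppose that we observe a Poisson process of intensity $2N\cH^d_{|S_f}$. We also \emph{reveal} every coefficient $\alpha_{r,z}$ for which $z+[-2r,2r]^d$ is not contained in a block. Let $P_\sigma$ be the law of all these observations given $\sigma$, and let $\sigma^c$ be $\sigma$ with its coordinate $c$ flipped.

\begin{lemma}\label{lemInfo}
For every $\sigma$, we have $\sum_{c\in\mathcal C}H^2(P_\sigma,P_{\sigma^c})\lesssim\ell^{-d}\rho^\kappa$.
\end{lemma}

\begin{proof}
Given $\sigma$ and the revealed coefficients, the parts of the process in the sets $G\times[-1,1]^m$ and the remaining part are independent, and the law of the remaining part does not depend on $\sigma$. For a block $G$, let $\cY$ consist of the revealed coefficients and the points $(x_i,f(x_i))$ with $x_i\in G$. Let $\sn$ be the number of these points and $P^G_\sigma$ the law of $\cY$. By subadditivity of $H^2$, applied conditionally on the revealed coefficients, it suffices to prove that $\sum_cH^2(P^G_\sigma,P^G_{\sigma^c})\lesssim\rho^\kappa$.

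\smallskip\noindent{\bf Step 1: the likelihood.} Let $\Q$ be the law under which $\alpha$, the $\zeta_Q$ with $Q\subset G$, and the abscissae $(x_i)$ are independent, with $\alpha$ as above, the $\zeta_Q$ uniform, and $(x_i)$ a Poisson process of intensity $2N\,dx$ on $G$. Under $\Q$, $\sn$ is a Poisson variable of mean at most $2$. Given $\sigma$, the true law of these variables has density
\[
\prod_{Q\subset G}\big(1+\sigma_Q\nu(\zeta_Q)\big)W_Q,\qquad W_Q=\exp\Big(-2N\int_Q(J(Df)-1)\Big)\prod_{x_i\in Q}J(Df(x_i)),
\]
with respect to $\Q$. Let $\cG$ be the $\sigma$--field generated by $\alpha$ and $\cY$. Knowing $\cG$ amounts to knowing $\alpha$, the abscissae, and the values of each $\zeta_Q$ at the rescaled abscissae in $Q$. So the $\zeta_Q$ are independent given $\cG$, and the density on $\cG$ is
\[
L_\sigma=\prod_Q\overline W_Q\,(1+\sigma_Qu_Q),\qquad\overline W_Q=\E_\Q[W_Q\mid\cG],\qquad u_Q=\E_\Q[\nu(\zeta_Q)W_Q\mid\cG]/\overline W_Q .
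\]
We always have $|u_Q|\le\frac12$. Since $1\le J(Df)\le2$, we also have $e^{-2}\le\prod_Q\overline W_Q\le2^{\sn}$.

Call $Q$ \emph{crowded} if it contains at least $k+1$ abscissae. Suppose that $Q$ is not crowded. On $Q$ we have $Df=Df_0+\eps D\zeta_Q((\cdot-x_Q)/h)$, and $Nh^d\le1$. For fixed $\alpha$ and abscissae, $W_Q$ is thus a smooth function of $\eps\zeta_Q$ whose derivatives up to order $K$ are uniformly bounded. By Taylor's formula, $W_Q=\Pi(\zeta_Q)+O(\eps^K)$, with $\Pi$ a polynomial of degree less than $K$. Lemma~\ref{lemInvisible}(i) gives $\E_\Q[\nu(\zeta_Q)\Pi(\zeta_Q)\mid\cG]=0$, hence $|u_Q|\lesssim\eps^K$.

There are $\rho^{-d}$ cubes in $G$, and $\rho^{-d}\eps^K\le\rho^\kappa$ by the choice of $K$. Put $\varpi_Q=1$ if $Q$ is crowded and $\varpi_Q=\eps^K$ otherwise. We obtain
\[
L_\sigma\ge M^{-\sn-1},\qquad|L_\sigma-L_{\sigma^c}|\le M^{\sn+1}\sum_{Q\text{ active}}\varpi_Q\one_{\{c(Q)=c\}} .
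\]
The density of $P^G_\sigma$ is $\E_\Q[L_\sigma\mid\cY]$. Let $\pi_Q=\max_c\Q(c(Q)=c\mid\cY)$, so that $\sum_c\Q(c(Q)=c\mid\cY)^2\le\pi_Q$. We use $(\sqrt u-\sqrt v)^2\le(u-v)^2/u$, the triangle inequality in $\ell^2(\mathcal C)$, and the fact that at most $\sn$ cubes are crowded. This gives
\begin{equation}\label{eqHell}
\sum_cH^2(P^G_\sigma,P^G_{\sigma^c})\le\E_\Q\Big[M^{\sn+1}\Big(\rho^\kappa+\sum_{Q\text{ active, crowded}}\pi_Q\Big)\Big].
\end{equation}

\smallskip\noindent{\bf Step 2: the directions that a cluster does not span.} Condition on the abscissae. Suppose that $k+1$ of them, say $x_0,\dots,x_k$, lie in an active cube $Q$, and let $\varrho=\min(\ell,\min_{i>k}|x_i-x_0|)$. We claim that
\begin{equation}\label{eqHide}
\E_\Q[\pi_Q\mid(x_i)]\lesssim(h/\varrho)^{am(d-k)} .
\end{equation}
This is trivial if $k=d$ or $\varrho<32dh$. Otherwise let $r\ge2h$ be the largest dyadic number not exceeding $\varrho/(16d)$, and choose $z\in r\Z^d$ with $|z-x_0|_\infty\le r/2$. Then $Q\subset z+[-r,r]^d$. The cube $z+[-2r,2r]^d$ lies in $G$, so $\alpha_{r,z}$ is not revealed, and it contains no abscissa other than $x_0,\dots,x_k$.

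The affine maps vanishing at the points $(x_j-z)/r$, $0\le j\le k$, form a space $\mathcal W$, of dimension $m(d-k)$ almost surely. Write $\alpha_{r,z}=\alpha'+\alpha''$ with $\alpha''\in\mathcal W$ and $\alpha'\perp\mathcal W$. With $\alpha'$ and all other variables fixed, $\cY$ does not depend on $\alpha''$, while $Df_0(x_Q)$ equals $r^aD\alpha''$ plus a constant. Moreover $|D\alpha''|\asymp|\alpha''|$ on $\mathcal W$, since these maps vanish at a point of $[-1,1]^d$. So the set of $\alpha''$ that produce a given label has diameter $O(\eps/r^a)=O((h/\varrho)^a)$.

Let $\hat c(\cY)$ attain the maximum in $\pi_Q$. The left side of \eqref{eqHide} equals $\Q(c(Q)=\hat c(\cY)\mid(x_i))$. Since $\alpha_{r,z}$ has a bounded density with bounded support, integrating first in $\alpha''$ proves \eqref{eqHide}.

\smallskip\noindent{\bf Step 3: counting clusters.} Given $\sn$, the abscissae are i.i.d. and uniform in $G$. A given $(k+1)$--tuple lies in a single cube with probability $\rho^{dk}$. Since $am(d-k)<d$, the function $x\mapsto(\ell/|x-x_0|)^{am(d-k)}$ has bounded mean on $G$. So, given the tuple, the right side of \eqref{eqHide} has mean $O(\sn\rho^{am(d-k)})$. Summing over tuples, the sum in \eqref{eqHell} has conditional mean $O(\sn^{k+2}\rho^\kappa)$ given $\sn$. We conclude because $\E_\Q[M^\sn\sn^{k+2}]\lesssim1$.
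\end{proof}

\begin{theorem}\label{thmLower}
Let $d,m\ge1$, $am<1$, $b\in(0,1]$, $C\ge C_*$ and $R\le R_*$. Then $\cR_N(\cP)\gtrsim N^{-\gamma}$. This remains true if $\cP$ is restricted to uniform laws on closed manifolds.
\end{theorem}

\begin{proof}
Let $\widehat V$ be an estimator, with maximal risk $\cR$ over these laws. The Poisson process has at least $N$ points except with probability at most $e^{-N/4}$. In that case apply $\widehat V$ to $N$ of its points chosen at random, which form an i.i.d. uniform sample of $S_f$, and set $\hat v_c=\widehat V(F_c)$. Otherwise set $\hat v_c=0$. By \eqref{eqTest},
\[
\E\sum_c|v_c-\hat v_c|\lesssim\cR+e^{-N/4}.
\]
Let $[\,\cdot\,]$ be the projection of $\R$ onto $[-w,w]$, where $w=M_2\eps^{1+d_*}$. We have $|v_c-\hat v_c|\ge\sigma_c([v_c]-[\hat v_c])$ and $|v_c-[v_c]|\le v_c^2/w$. Pairing $\sigma$ with $\sigma^c$, and bounding the total variation distance by $H$, we get $\E\big[\sigma_c[\hat v_c]\big]\le w\,\E[H(P_\sigma,P_{\sigma^c})]$. Lemmas~\ref{lemSignal} and~\ref{lemInfo}, the Cauchy--Schwarz inequality and \eqref{eqBalance} now give
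\[
\E\sum_c|v_c-\hat v_c|\ge\frac\eps M-\frac{M\eps^{2+d_*}}w-Mw\big(\eps^{-d_*}\ell^{-d}\rho^\kappa\big)^{1/2}\ge\eps\Big(\frac1M-\frac M{M_2}-MM_2\sqrt\vartheta\Big).
\]
Choose $M_2$ large and then $\vartheta$ small. We obtain $\cR\gtrsim\eps\asymp N^{-\gamma}$.
\end{proof}

\section{Minimax rate in the piecewise H\"older regularity class}\label{secMain}

Theorems~\ref{thmUpper} and~\ref{thmLower}, together with \eqref{eqS}, give our main result.

\begin{theorem}\label{thmMain}
Let $n\ge3$ and $m=n-d$, with $m=1$ or $m\ge d$. Let $0<a<1/m$, let $\gamma$ be given by \eqref{eqGamma}, and let $b\ge d\gamma-a$, for instance $b\ge\min(a,\frac1{10})$. If $C\ge C_*$ and $R\le R_*$, then for all large $N$,
\[
M^{-1}N^{-\gamma}\le\inf_{\widehat V}\ \sup_{\mu\in\cP(a,b,C,R)}\E\big[\beta(\widehat V,V_S)\big]\le M\,N^{-\gamma}(\ln N)^{1+\gamma}.
\]
\end{theorem}

The exponents $a$ and $b$ need not be known. This follows from the median device of \cite{NY} and from Lepski's method \cite{Lep}.

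\begin{corollary}\label{corAdapt}
Let $d,n$ be as in Theorem~\ref{thmMain}, and fix $C$, $R$ and a compact interval $\mathcal A\subset(0,1/m)$. A single estimator has risk $O(N^{-\gamma(a)}\ln^3N)$ on $\cP(a,b,C,R)$ for all $a\in\mathcal A$ and $b\ge\min(a,\frac1{10})$.
\end{corollary}

\begin{proof}
Consider the points $a_i=\min\mathcal A+i/\ln N$ of $\mathcal A$. Let $r_i=MN^{-\gamma(a_i)}\ln^3N$, and let $i_*$ be the last index with $a_{i_*}\le a$. Split the sample into $\lceil16\ln N\rceil$ groups of equal size, and compute on each group the estimator of Section~\ref{secUpper} with exponent $a_i$. Let $V_i$ be one of these estimates that is within $2r_i/3$ of a strict majority of them, or any of them if there is no such estimate.

For $i\le i_*$ we have $\mu\in\cP(a_i,b,C,R)$. By Theorem~\ref{thmUpper}, each estimate is then within $r_i/3$ of $V_S$ with probability at least $\frac34$. By Hoeffding's inequality, with probability $1-O(1/N)$ we have $\beta(V_i,V_S)\le r_i$ for all $i\le i_*$.

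Let $\hat\imath$ be the largest $i$ such that $\beta(V_j,V_l)\le r_j+r_l$ for all $j,l\le i$. Among the $V_j$ with $j\le\hat\imath$, return the one with the least $r_j$. On the above event, $\hat\imath\ge i_*$ and the error is at most $3r_{i_*}$. We conclude because $\gamma$ is Lipschitz in $a$ and all the masses are bounded.
\end{proof}

We finally show that the condition on $b$ cannot simply be dropped. As $b\to0$, no exponent larger than $a/d$ remains attainable, whereas $\gamma>a/d$. The argument is moment matching with an unknown design density, in the spirit of \cite{ArL}.

\begin{proposition}\label{propRough}
Let $j\ge1$ be an integer and let $b\le a$ satisfy $jb<d/2$. For $C$ large and $R$ small, $\cR_N(\cP)\gtrsim N^{-(1+2/j)(a+jb)/d}$, with a constant that also depends on $j$.
\end{proposition}

\begin{proof}
Cut $I$ into cubes $Q$ of dyadic side $h\asymp N^{-(1+2/j)/d}$, and let $\delta=h^b$. Fix $\chi_1\in C_c^\infty((0,1)^d)$ with zero integral and equal to $1$ on the support of $\chi$. Given $(\iota_Q,\tau_Q)\in\{0,1\}\times[-1,1]$, set $f=\sum_Q\iota_Qh^{1+a}\chi((\cdot-x_Q)/h)e_1$. Take the probability measure on $S_0$ with density proportional to $1+\delta\sum_Q\tau_Q\chi_1((\cdot-x_Q)/h)$, and move it vertically onto $S_f$. Since $b\le a$, the result belongs to $\cP$.

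Let $P_j$ be the Legendre polynomial of degree $j$ and $q(\tau)=P_j(\tau)/(2+2\delta\tau)$. Under the prior $\pm$, the pairs $(\iota_Q,\tau_Q)$ are i.i.d. with density $1\pm(2\iota-1)q(\tau)$ with respect to the uniform law. The law of the allocation of the sample to the cubes does not depend on the parameters, and given this allocation the cubes are independent.

Consider a cube that receives $i\le j$ points, with rescaled abscissae $y_l$. The difference between the two laws of these points is proportional to $\int q(\tau)\prod_l(1+\delta\tau\chi_1(y_l))\,d\tau$, times the difference between the Dirac masses at the heights given by $\iota=1$ and by $\iota=0$. If no $y_l$ is in the support of $\chi$, the heights coincide. Otherwise one factor cancels the denominator of $q$, and the integral vanishes by orthogonality. Some cube receives more than $j$ points with probability $O(N(Nh^d)^j)=O(1/N)$. So the two laws of the sample are at total variation distance $O(1/N)$.

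On the other hand, $\int|Df|$ is the value of $V_{S_f}$ on a fixed bounded Lipschitz function, and it is a positive constant times $h^a\bar\iota$, where $\bar\iota$ is the average of the $\iota_Q$. The means of $\bar\iota$ under the two priors differ by $\frac12|\int q|\asymp\delta^j$, by Rodrigues' formula. Its standard deviation is $O(h^{d/2})=o(\delta^j)$. An estimator with risk $o(h^a\delta^j)$ would therefore distinguish the two priors, which is impossible.
\end{proof}

\end{document}
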